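\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[Exceptional T-dual branes and general type]{Exceptional T-Dual Branes and Hypersurfaces of General Type in Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $c$ we construct a toric Fano manifold $X$ and a very ample line bundle $L$ such that $K_X+L$ is big, while $K_X+kL$ has no sections for $1\le k\le c$. The T-dual branes of $c+1$ consecutive positive powers of $L$ then have no backward Floer cohomology. The smooth members of $|L|$ are simply connected and of general type, yet their vanishing cohomology has Hodge coniveau exactly $c$. A second family gives hyperplane sections of general type whose plurigenera vanish in a range exponential in the dimension.
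\end{abstract}

\maketitle

\section{Introduction}

Under the mirror equivalence of \cite{FLTZ}, an ample line bundle $L$ on a toric manifold becomes a Lagrangian graph over its polytope $P$. The Floer groups from higher powers of $L$ to lower ones count interior lattice points of the dilates $kP$. On projective space, the absence of such points forces the hypersurfaces in $|L|$ to be Fano. We show that on other toric Fano manifolds it is compatible with general type, for any prescribed number of dilates.

\subsection{Main Results}

The ground field is $\bC$.

\begin{theo}\label{main-I}
For every $c\ge1$ there are a smooth toric Fano variety $X$ of dimension
$$n=\bigl((4c+1)(c+2)\bigr)^{2c}-1$$
and a very ample line bundle $L$ on $X$ with the following properties.
\begin{enumerate}
\item $K_X+L$ is big, and $H^0(X,K_X+kL)=0$ for $1\le k\le c$.
\item Every smooth $Y\in|L|$ is simply connected and of general type.
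\item $h^{p,q}(Y)=0$ if $p\ne q$ and $\min(p,q)<c$, whereas $h^{n-1-c,c}(Y)\ne0$.
\item $\cO_Y,L|_Y,\dots,L^{c-1}|_Y$ is a strong exceptional collection.
\end{enumerate}
\end{theo}

Here $c$ is asymptotic to $\log n/(4\log\log n)$. Choose an equivariant structure on $L$ and an admissible hermitian metric in the sense of \cite{FLTZ}. Let $\bL_k\subset T^*M_\bR$ be the T-dual brane of $L^k$, for $k\ge1$.

\begin{coro}[exceptional T-dual branes]\label{branes}
For the pair $(X,L)$ of Theorem \ref{main-I},
$$HF^*(\bL_j,\bL_i+\chi)=0\qquad\text{for all }\chi\in M\text{ and }0<j-i\le c,$$
although the smooth members of $|L|$ are of general type.
\end{coro}

The \emph{codegree} of a lattice polytope $P$ is the least $k\ge 1$ for which $kP$ has an interior lattice point. Its \emph{$\mathbb Q$-codegree} is the least real $t>0$ for which $tP$ has a real point at lattice distance at least one from every facet \cite{DHNP}.

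\begin{coro}[codegree of smooth polytopes]\label{codegree}
Smooth lattice polytopes of $\mathbb Q$-codegree less than one can have arbitrarily large codegree.
\end{coro}

The second theorem concerns multiples of $K_X+L$.

\begin{theo}\label{main-II}
For every $j\ge1$ there are a smooth toric Fano variety $X$ of dimension $6j+11$ and a very ample $L$ such that $K_X+L$ is big, every smooth $Y\in|L|$ is simply connected and of general type, and
$$H^0(X,p(K_X+L))=0,\qquad H^0(Y,pK_Y)=0\qquad\text{for }1\le p<2^j.$$
\end{theo}

\subsection{Simple Example}

Consider the $11$-dimensional polytope $P$ of nonnegative solutions of
$$z_1+z_2+z_3=5,\qquad y_{i1}+y_{i2}+y_{i3}+y_{i4}=1+2z_i\quad(i=1,2,3).$$
Its toric variety is a $\bP^2$-bundle over $(\bP^3)^3$, and a general $Y\in|L|$ is fibered in plane quintics. If all $y_{il}\ge1$, then $z_i\ge3/2$. Since $9/2<5$, there is a real solution with every coordinate greater than one, so $K_X+L$ is big. An integral solution with positive coordinates would need $z_i\ge2$, which is impossible. Thus $Y$ is of general type with $p_g=0$.

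The proof of Theorem \ref{main-I} repeats this rounding along a tree. Each level raises the integral lower bound by one and barely changes the real lower bound.

\subsection{Relation to the work of others}

The nonequivariant equivalence conjectured in \cite{FLTZ} follows from Kuwagaki's theorem \cite{Ku}. Two major questions about toric manifolds remain: whether every projective one has a tilting bundle, and Oda's question whether every ample line bundle is projectively normal. This paper falls short of settling either. Its results are counterexamples of much more limited scope than \cite{FLTZ}.

Interior lattice points govern the mirror constructions for hypersurfaces due to Batyrev \cite{B1} and Gross--Katzarkov--Ruddat \cite{GKR}. Their relation to Hodge numbers is due to Danilov--Khovanskii \cite{DK} and Batyrev--Cox \cite{BC}. The Kodaira dimension is governed instead by the Fine interior \cite{B2}. The two can differ when the toric variety is singular, as Godeaux surfaces show. Our examples have a smooth Fano ambient variety, and the difference is unbounded.

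Products of surfaces with $p_g=q=0$ give general type varieties with only $(p,p)$-classes. Esser--Totaro--Wang \cite{ETW} obtain a doubly exponential range of vanishing plurigenera from singular weighted hypersurfaces. We do not improve that range. The point of Theorems \ref{main-I} and \ref{main-II} is that $Y$ is an arbitrary smooth hyperplane section of a toric manifold.

Theorem \ref{main-I}(1) shows that bigness cannot replace nefness in the effective non-vanishing conjecture \cite{Ka}, even after a fixed multiple of $L$ is added. The ambient varieties are towers of projective bundles \cite{B0}, and the rounding step is the Chv\'atal--Gomory cut of integer programming.

\subsection{Outline}

Section \ref{sec:notation} lists the standard facts that we use. Section \ref{sec:trees} attaches a polarized toric manifold to a weighted tree, and Section \ref{sec:sections} studies its hyperplane sections. The theorems are proved in Section \ref{sec:proofs}.

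\section{Notation and Convention}\label{sec:notation}

Let $X$ be a smooth projective toric variety of dimension $n$ with character lattice $M$. Let $L$ be an ample line bundle with polytope $P$. We write tensor products additively when $K_X$ is involved. The following facts are standard \cite{CLS,Da}.

\begin{enumerate}
\item[(T1)] $L$ is very ample. For $p\ge0$ and $k\ge1$, a basis of $H^0(X,pK_X+kL)$ is indexed by the lattice points of $kP$ at lattice distance at least $p$ from every facet. The class $K_X+L$ is big if some real point of $P$ has distance greater than one from every facet.
\item[(T2)] $H^q(X,\Omega^p_X)=0$ for $p\ne q$, and $H^q(X,\Omega^p_X\otimes L^k)=0$ for $q,k>0$.
\item[(T3)] For $k\ge1$, the weight $u$ part of $H^0(X,\Omega_X^p\otimes L^k)$ vanishes unless $u$ lies in the relative interior of a face of $kP$ of dimension at least $p$.
\end{enumerate}

For a smooth divisor $Y\subset X$ and $p<n$, exterior differentiation gives the exact sequence
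\begin{equation}\label{eqn:poles}
0\to\Omega^p_X(\log Y)\to\Omega^p_X(Y)\to
\frac{\Omega_X^{p+1}(2Y)}{\Omega_X^{p+1}(Y)}\to\cdots\to
\frac{\Omega_X^n((n-p+1)Y)}{\Omega_X^n((n-p)Y)}\to0;
\end{equation}
see \cite{BC}.

\section{Toric Varieties from Weighted Trees}\label{sec:trees}

\subsection{Construction}

\begin{definition}
A \emph{weighted tree} is a finite rooted tree whose root $o$ is not a leaf, and in which each non-leaf $v$ has a set $\ch(v)$ of at least three children. Each non-leaf carries an integer $b_v\ge1$. Each non-leaf $v\ne o$ also carries an integer $a_v\ge1$.
\end{definition}

Take a variable $x_w$ for every vertex $w\ne o$. The \emph{equations of level $k$} are
\begin{equation}\label{eqn:level}
\sum_{w\in\ch(o)}x_w=kb_o,\qquad
\sum_{w\in\ch(v)}x_w=kb_v+a_vx_v\quad(v\ne o\text{ not a leaf}).
\end{equation}
Let $P$ be the set of nonnegative real solutions of level one, with the lattice of integral solutions. Put $n=\sum_v(|\ch(v)|-1)$, the sum over non-leaves. This is one less than the number of leaves.

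\begin{lemma}\label{smooth}
$P$ is a smooth lattice polytope of dimension $n$, and the $x_w$ are the lattice distances to its facets. Its normal fan does not depend on the $b_v$. Its toric variety $X$ is Fano if $|\ch(v)|>a_v$ for every non-leaf $v\ne o$.
\end{lemma}

\begin{proof}
Induction from the root shows that $P$ is bounded. Choose one child of every non-leaf. Working down from the root, \eqref{eqn:level} expresses the chosen coordinates as integral affine functions of the $n$ others. Those others therefore identify the affine lattice with $\bZ^n$. When they all vanish, the chosen coordinates are positive integers. We obtain a lattice vertex of $P$ at which the tangent cone is the standard orthant.

On $P$, every right-hand side in \eqref{eqn:level} is positive, so each set $\ch(v)$ contains a positive coordinate. A vertex has at least $n$ vanishing coordinates, and hence is one of the vertices just found. Every $w$ is omitted by some choice. This proves the first two assertions.

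A divisor $\sum d_wD_w$ has as its polytope the nonnegative vectors $x$ for which $x-d$ solves the equations of level zero. For $-K_X$ we have $d=(1,\dots,1)$. Its polytope is thus given by the same tree with $b_o=|\ch(o)|$ and $b_v=|\ch(v)|-a_v$. If these numbers are positive, its normal fan is the fan of $X$, so $-K_X$ is ample.
\end{proof}

Let $L$ be the line bundle of $P$. By (T1), $h^0(X,pK_X+kL)$ is the number of integral solutions of level $k$ with all $x_w\ge p$.

\subsection{Bigness and cohomology}

For $\lambda\in\bR$, put $\xi_w(\lambda)=\lambda$ at the leaves, and define recursively
$$\xi_v(\lambda)=\frac1{a_v}\Bigl(\sum_{w\in\ch(v)}\xi_w(\lambda)-b_v\Bigr)\qquad(v\ne o\text{ not a leaf}).$$

\begin{lemma}\label{big}
If $\xi_w(1)\ge1$ for all $w\ne o$ and $\sum_{w\in\ch(o)}\xi_w(1)<b_o$, then $K_X+L$ is big.
\end{lemma}

\begin{proof}
Each $\xi_w$ is a strictly increasing affine function. Hence $\sum_{w\in\ch(o)}\xi_w(\lambda)=b_o$ for some $\lambda>1$. The vector $\xi(\lambda)$ is a point of $P$ with every coordinate greater than one. Apply (T1).
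\end{proof}

\begin{lemma}\label{hone}
$H^1(X,\mathcal M)=0$ for every line bundle $\mathcal M$ on $X$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{smooth}, a set of facets has empty intersection exactly when it contains some $\ch(v)$. Cox's construction therefore presents $X$ as the free quotient of
$$U=\prod_v\bigl(\bC^{\ch(v)}\setminus\{0\}\bigr)$$
by the torus with character group $\mathrm{Pic}(X)$. Thus $H^1(U,\cO_U)=\bigoplus_{\mathcal M}H^1(X,\mathcal M)$. The left side vanishes because $U$ is the complement of a closed subset of codimension at least three in an affine space.
\end{proof}

\section{Hyperplane Sections}\label{sec:sections}

In this section $(X,L)$ comes from a weighted tree with $n\ge3$ and $b_o\ge2$, and $Y\in|L|$ is smooth. Such a $Y$ exists by Bertini's theorem. It is connected and simply connected by the Lefschetz theorem.

\subsection{Canonical class}

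\begin{proposition}\label{canonical}
If $K_X+L$ is big, then $Y$ is of general type. For every $p$, the restriction $H^0(X,p(K_X+L))\to H^0(Y,pK_Y)$ is surjective.
\end{proposition}

\begin{proof}
If $K_X+L$ is big, then some multiple is linearly equivalent to $L+E$ with $E$ effective. We may take $E$ torus invariant. Every lattice point of $P$ has coordinate sum at least $b_o\ge2$, so no invariant member of $|L|$ is a prime divisor. Hence $Y$ is not a component of $E$. A multiple of $K_Y=(K_X+L)|_Y$ is then ample plus effective, which proves the first claim.

The cokernel of the restriction map embeds in $H^1(X,p(K_X+L)-L)$, which is zero by Lemma \ref{hone}.
\end{proof}

\subsection{Hodge numbers}

\begin{proposition}\label{hodge}
Let $c\ge1$ and $n>2c+1$. Suppose that, for $1\le k\le c$, every lattice point of $kP$ lies on at least two facets. Then:
\begin{enumerate}
\item $H^*(X,L^{-k})=0$ for $1\le k\le c$;
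\item $h^{p,q}(Y)=0$ if $p\ne q$ and $\min(p,q)<c$;
\item $h^{n-1-c,c}(Y)=h^0(X,K_X+(c+1)L)$;
\item $\cO_Y,L|_Y,\dots,L^{c-1}|_Y$ is a strong exceptional collection.
\end{enumerate}
\end{proposition}

\begin{proof}
By (T3), the hypothesis gives
\begin{equation}\label{eqn:noforms}
H^0(X,\Omega_X^n(kY))=H^0(X,\Omega_X^{n-1}(kY))=0\qquad(1\le k\le c).
\end{equation}
Part (1) follows from (T2) and Serre duality.

By (T2), the sequence \eqref{eqn:poles} is an acyclic resolution of $\Omega^p_X(\log Y)$, and global sections of its quotient terms lift to the numerators. For $1\le q\le c$ it follows that
$$H^q(X,\Omega_X^{n-q}(\log Y))=
\frac{H^0(\Omega_X^n((q+1)Y))}{H^0(\Omega_X^n(qY))+dH^0(\Omega_X^{n-1}(qY))}.$$
The denominator vanishes by \eqref{eqn:noforms}. For $q=0$ we have $\Omega^n_X(\log Y)=\Omega^n_X(Y)$.

Now use the residue sequence
$$0\to\Omega_X^{n-q}\to\Omega_X^{n-q}(\log Y)\to\Omega_Y^{n-1-q}\to0.$$
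Since $n-q>q+1$, its first term has no cohomology in degrees $q$ and $q+1$. Therefore
$$h^{n-1-q,q}(Y)=h^0(X,K_X+(q+1)L)\qquad(0\le q\le c).$$
This gives (3) and, by Hodge symmetry, (2) in the middle degree. In the other degrees the cohomology of $Y$ has type $(p,p)$, by the Lefschetz theorem, (T2) and Poincar\'e duality.

For (4), use $0\to L^{i-1}\to L^i\to L^i|_Y\to0$. By (1), $L^i|_Y$ has no cohomology for $1-c\le i\le-1$, and $H^*(Y,\cO_Y)=\bC$. By (T2), it has no higher cohomology for $i>0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Large coniveau}

\begin{proof}[Proof of Theorem \ref{main-I}]
Put
$$H=2c,\qquad a=4c(c+2),\qquad m=a+c+2=(4c+1)(c+2).$$
Take the complete $m$-ary tree whose leaves have height $0$ and whose root has height $H$. Set $b_o=1+2a$, and set $(a_v,b_v)=(a,1)$ at all other non-leaves. By Lemma \ref{smooth}, $X$ is Fano of dimension $n=m^H-1$, and $n>2c+1$.

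\smallskip
\noindent\emph{Step 1: $K_X+L$ is big.}
Write $\eta_j$ for the value of $\xi_w(1)$ at height $j$. Then $\eta_0=1$ and $\eta_{j+1}=(m\eta_j-1)/a$, so $1\le\eta_j\le(m/a)^j$. At the root,
$$m\eta_{H-1}\le a\Bigl(1+\frac1{4c}\Bigr)^{2c}\le a\sqrt e<b_o.$$
Lemma \ref{big} applies.

\smallskip
\noindent\emph{Step 2: for $1\le k\le c$, every lattice point of $kP$ lies on at least two facets.}
Suppose $x$ is a nonnegative integral solution of level $k$ with at most one zero coordinate. We claim that $x_v\ge j+1$ whenever $v$ has height $j$, for $1\le j\le H-1$.

At height one,
$$k+ax_v\ge m-1=a+c+1>k+a,$$
so $x_v\ge2$. If the claim holds at height $j$ and $v\ne o$ has height $j+1$, then
$$k+ax_v\ge m(j+1)>k+a(j+1).$$
As $x_v$ is an integer, $x_v\ge j+2$. This proves the claim.

The equation at the root now gives
$$mH\le k(1+2a)\le c+aH<mH,$$
a contradiction.

\smallskip
\noindent\emph{Step 3: $(c+1)P$ has an interior lattice point.}
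We build a solution of level $k=c+1$ from the root downward. Note that $(m-a)H=a/2$. At the root,
$$kb_o\ge2a(c+1)=aH+2a\ge mH,$$
so its children can be given integer values at least $H$.

Suppose a vertex $v$ of height $j\ge1$ has $x_v\ge j+1$. Then
$$k+ax_v\ge aj+a\ge mj,$$
so its children can be given integer values at least $j$. All coordinates of the resulting solution are positive.

\smallskip
Steps 1 and 2 give assertion (1). Assertion (2) follows from Section \ref{sec:sections} and Proposition \ref{canonical}. Steps 2 and 3, with Proposition \ref{hodge}, give (3) and (4).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{branes} and \ref{codegree}]
Theorems 1 and 3 of \cite{FLTZ} give a fully faithful functor from equivariant perfect complexes on $X$ to $Fuk(T^*M_\bR)$, which sends each equivariant ample line bundle to its T-dual brane. Twisting by a character translates the brane by a lattice vector. Hence $HF^*(\bL_j,\bL_i+\chi)$ is a weight space of $H^*(X,L^{i-j})$. It vanishes by Proposition \ref{hodge}(1).

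By Step 1, the $\mathbb Q$-codegree of $P$ is less than one. By Steps 2 and 3, its codegree is $c+1$.
\end{proof}

\subsection{Vanishing plurigenera}

\begin{proof}[Proof of Theorem \ref{main-II}]
Build a tree from two chains $u_0,\dots,u_{j+1}$ and $w_0,\dots,w_j$, as follows.
\begin{itemize}
\item The children of $u_0$ are seven leaves. The children of $u_{i+1}$ are $u_i$ and three leaves.
\item The vertex $w_0$ is a leaf. The children of $w_{i+1}$ are $w_i$ and three further leaves.
\item The children of the root are $u_{j+1}$, $w_j$ and one leaf.
\end{itemize}
Set $b_o=5$, and set $(a_v,b_v)=(2,1)$ at all other non-leaves. There are $6j+12$ leaves, so $X$ is Fano of dimension $6j+11$ by Lemma \ref{smooth}.

Along either chain the recursion for $\xi(1)$ is $\xi\mapsto1+\xi/2$. Hence
$$\xi_{u_i}(1)=2+2^{-i},\qquad \xi_{w_i}(1)=2-2^{-i}.$$
These values are at least one, and the sum over the children of the root is $5-2^{-j-1}$. By Lemma \ref{big}, $K_X+L$ is big.

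Suppose $1\le p<2^j$ and $x$ is an integral solution of level $p$ with every coordinate at least $p$. Induction from the leaves gives $x_v\ge p\,\xi_v(1)$. Thus $x_{u_{j+1}}>2p$ and $x_{w_j}>2p-1$. By integrality, the equation at the root yields
$$5p\ge(2p+1)+2p+p,$$
which is false. So $H^0(X,p(K_X+L))=0$. The assertions about $Y$ follow from Section \ref{sec:sections} and Proposition \ref{canonical}.
\end{proof}

\end{document}
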